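\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Disk}{\mathrm{Disk}}
\newcommand{\Mfld}{\mathrm{Mfld}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Rhom}{\operatorname{Rhom}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}

\title{Twisted non-abelian Poincar\'e duality by cutting handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klang showed that the factorization homology of the Thom spectrum of an $E_n$-map is again a Thom spectrum, and that for a framed manifold it comes from an explicit map out of a mapping space. We give a short proof of this twisted form of non-abelian Poincar\'e duality which does not assume the untwisted form. It rests on the fact that a handle has infinitely many disjoint cocores. A finite configuration misses one of them, and a compact family of sections can be pushed off one of them without disturbing the others. This replaces the $\otimes$-excision, quasifibration and fragmentation arguments of earlier proofs. We also recover Klang's description of the $E_n$ topological Hochschild cohomology of Thom spectra.
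\end{abstract}

\section{Introduction}

This paper concerns the factorization homology of Thom spectra. The factorization homology $\int_M A$ of an $n$-manifold $M$ is assembled from the values of an $E_n$-algebra $A$ on the finite unions of discs in $M$. When $M$ is framed and $A$ is a grouplike $E_n$-space, non-abelian Poincar\'e duality identifies it with the space $\Map_c(M,B^nA)$ of compactly supported maps. An $E_n$-map $f:A\to BO$ twists the suspension spectrum of $A$ into an $E_n$-ring spectrum $\Th(f)$, and the main theorem of \cite{Kla} describes the corresponding twist of the mapping space. Our aim is an elementary proof of that theorem, including the duality on which it depends.

\paragraph{Previous work.} The multiplicative structure on Thom spectra is due to Lewis \cite{LMS}, and in the $\infty$-categorical setting to Ando, Blumberg and Gepner \cite{ABG}. Blumberg, Cohen and Schlichtkrull \cite{BCS} treated the case $M=S^1$, and Schlichtkrull \cite{Sch} treated infinite loop maps. Klang proves the general case twice: with monadic bar constructions in Theorem 3.4 of \cite{Kla}, and with $\infty$-categories in Theorem 4.2. There is an equivariant version in \cite{HHKWZ}.

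Both of Klang's proofs quote non-abelian Poincar\'e duality, and most of the difficulty lies there. The duality is due to Salvatore \cite{Sal}, Segal \cite{Seg10} and Lurie \cite[Section 5.5.6]{HA}. The proofs in \cite{Sal} and \cite{Mil} go through scanning theorems for configuration spaces. The proof of Ayala and Francis \cite[Corollary 4.6]{AF} is short once their classification of homology theories for manifolds \cite[Theorem 3.24]{AF} is available. That route requires $\otimes$-excision for factorization homology, obtained from a pushforward formula, and then $\otimes$-excision for section spaces. Nariman \cite{Nar} deduces the duality from Thurston's fragmentation technique and a microfibration argument.

\paragraph{Summary of results.} We prove the following; Theorem \ref{thm-main} gives the full statement.

\paragraph{Theorem (Klang).} \emph{Let $R$ be a commutative ring spectrum, let $f:A\to BGL_1(R)$ be an $E_n^\theta$-map, and let $M$ be a $\theta$-framed $n$-manifold. Then
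\[
\int_M\Th(f)\simeq\Th\Big(\int_MA\to\int_MBGL_1(R)\to BGL_1(R)\Big).
\]
If $M$ is framed and $A$ is grouplike, the map on the right is the map $\Map_c(M,B^nA)\to BGL_1(R)$ given by $B^nf$ and a Pontryagin--Thom collapse. The same holds with $BO$ in place of $BGL_1(R)$.}

\paragraph{Methods.} Earlier gluing arguments cut a manifold once and reconstruct its invariant as a tensor product of the pieces. We instead remove any nonempty finite subset of an infinite family of parallel cocores, and reconstruct the invariant as a colimit over these subsets. For section spaces this colimit is simply a union of subspaces. To deform a family of sections into the union, we make it vanish near one cocore that its boundary has not used. This is Lemma \ref{lem-sections}, and it is the step we believe to be new. Induction on handle index then gives the duality, without any reference to multiplications or module structures. The twist is identified by a single diagram of discs, so no duality theorem is needed for $BO$ or for manifolds of higher dimension.

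The other ideas are borrowed. Induction by removing parallel cocores comes from the manifold calculus of Weiss and Goodwillie \cite{Wei,GW}. Lemma \ref{lem-discs} is the familiar descent property for Weiss covers; compare \cite{BW}. Shrinking supports by obstruction theory also appears in \cite{Nar}, following Thurston and Mather. The formal step of commuting $\Th$ with a colimit is the one in Section 4 of \cite{Kla}.

Apart from elementary homotopy theory and the basic theory of $\infty$-categories, the proof quotes four standard facts, each stated where it is used. They are the universal property of Day convolution, the recognition principle that defines $B^n$, Segal's theorem on open covers, and the existence of handle decompositions.

\paragraph{Structure of the paper.} Section 2 fixes definitions and constructs the multiplicative Thom spectrum functor. Section 3 contains the cutting argument, and Section 4 the proof of the main theorem. Section 5 applies the theorem to Hochschild cohomology.

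\section{Preliminaries}

We write $\cS$ for the $\infty$-category of spaces. All colimits are homotopy colimits, while unions and intersections are meant literally. Manifolds are smooth and second countable, and $n\geq1$.

\subsection{The Thom spectrum functor}

Fix a commutative ring spectrum $R$, an $E_\infty$-space $P$, and a symmetric monoidal functor $J:P\to\Mod_R$. The examples to keep in mind are $P=BGL_1(R)$, and $P=BO$ with $R$ the sphere spectrum and $J$ the $J$-homomorphism. Following \cite{ABGHR}, the Thom spectrum of $\xi:Y\to P$ is
\[
\Th(\xi)=\colim\big(Y\xrightarrow{\xi}P\xrightarrow{J}\Mod_R\big).
\]

We give $\cS_{/P}$ the slice symmetric monoidal structure \cite[Theorem 2.2.2.4]{HA}. The product of $Y\to P$ and $Y'\to P$ is $Y\times Y'\to P\times P\to P$, and an algebra in $\cS_{/P}$ over any operad is a map of algebras with target $P$. The next lemma is from \cite{ABG}; see also \cite{Ram}. We include its proof.

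\begin{lem}\label{lem-thom}
The functor $\Th:\cS_{/P}\to\Mod_R$ is the unique colimit-preserving symmetric monoidal functor that restricts to $J$ on the points of $P$.
\end{lem}

\begin{proof}
The objects of $\cS_{/P}$ with contractible source are closed under the product. They form a symmetric monoidal copy of $P$, since an algebra among them is a map of algebras $*\to P$, that is, an algebra in the $\infty$-groupoid $P$.

Day convolution on the presheaf category $\mathcal P(P)$ has the following property \cite[4.8.1.10, 4.8.1.12]{HA}. If $\mathcal C$ is cocomplete and its product preserves colimits in each variable, then every symmetric monoidal functor $P\to\mathcal C$ extends uniquely to a colimit-preserving symmetric monoidal functor $\mathcal P(P)\to\mathcal C$. For $\mathcal C=\cS_{/P}$ the extension is the unstraightening equivalence, so $\cS_{/P}$ has the same universal property. Apply it to $J$. The resulting functor is $\Th$, because a space over $P$ is the colimit of its points.
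\end{proof}

\subsection{Factorization homology}

Fix $\theta:B\to BO(n)$. Let $\Mfld_n^\theta$ be the $\infty$-category of $\theta$-framed $n$-manifolds and $\theta$-framed embeddings \cite[Section 2]{AF}, with disjoint union as its product. Let $\Disk_n^\theta$ be the full subcategory of finite disjoint unions of copies of $\RR^n$. When $B$ is contractible we write $fr$ for $\theta$.

\begin{defn}
An $E_n^\theta$-algebra in $\cS$ or $\Mod_R$ is a symmetric monoidal functor $A$ on $\Disk_n^\theta$. Its factorization homology is
\[
\int_MA=\colim_{(U\to M)\,\in\,(\Disk_n^\theta)_{/M}}A(U).
\]
Equivalently, extend $A$ by colimits to presheaves on $\Disk_n^\theta$, and evaluate on $\Emb^\theta(-,M)$.
\end{defn}

The $E_\infty$-space $P$ gives the $E_n^\theta$-algebra $U\mapsto P^{\pi_0U}$. The maps $\pi_0U\to*$ induce multiplications $\mu:P^{\pi_0U}\to P$, natural in $U$, and hence a map $\int_MP\to P$. For an $E_n^\theta$-map $f:A\to P$ we write $\int_Mf$ for the composite $\int_MA\to\int_MP\to P$. Its restriction to $A(U)$ is $\mu f$.

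\subsection{Compactly supported sections}

Let $X\to B$ be a fibration with a section. Over a $\theta$-framed manifold $M$ it pulls back to a fibration $E\to M$ with a section, which we call $0$. For $V\subset M$ open, let $\Gamma_c(V)$ be the simplicial set whose $k$-simplices are the sections of $E$ over $\Delta^k\times V$ that vanish outside $\Delta^k\times K$ for some compact $K\subset V$. This is the model of \cite[Section 5.5.6]{HA}. Extension by $0$ makes $\Gamma_c(V)$ a simplicial subset of $\Gamma_c(M)$, and
\[
\Gamma_c(V)\cap\Gamma_c(V')=\Gamma_c(V\cap V').
\]

These spaces are the values of a symmetric monoidal functor $\Gamma_c(-;X)$ on $\Mfld_n^\theta$. By definition, its restriction to discs is the $E_n^\theta$-algebra $\Omega^nX$ \cite[Section 4]{AF}. There is therefore a natural map
\[
s:\int_M\Omega^nX\to\Gamma_c(M;X).
\]

In the framed case we may take $X$ to be a pointed CW complex, and we write $\Map_c(M,X)$ for $\Gamma_c(M;X)$. This is equivalent to $\Map_*(M^+,X)$, as one sees by deforming $X$ so as to collapse a neighborhood of its basepoint. The recognition principle \cite{May}, \cite[Theorem 5.2.6.10]{HA} says that $\Omega^n$ is an equivalence from pointed $(n-1)$-connected spaces to grouplike $E_n$-spaces. Its inverse is denoted $B^n$.

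\section{Cutting handles and non-abelian Poincar\'e duality}

In this section we show that the source and target of $s$ can be reconstructed from the same covers, and deduce that $s$ is an equivalence. Fix a $\theta$-framed manifold $M$.

\begin{defn}
Let $V_1,V_2,\dots$ be open subsets of an open set $V\subset M$. For a nonempty finite set $S$ of indices, put $V_S=\bigcap_{i\in S}V_i$. A functor $H$ on the open subsets of $M$ \emph{descends along} $(V_i)$ if $\colim_SH(V_S)\to H(V)$ is an equivalence.
\end{defn}

For $\Gamma_c$ the colimit is a union:
\begin{equation}\label{eq-union}
\colim_S\Gamma_c(V_S)\simeq\bigcup_i\Gamma_c(V_i).
\end{equation}
This can be checked one simplicial degree at a time. Given a simplex of the union, the sets $S$ for which it lies in $\Gamma_c(V_S)$ are the nonempty finite subsets of a nonempty set, and these form a contractible poset.

\begin{lem}\label{lem-discs}
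If every finite subset of $V$ lies in some $V_i$, then $\int_{-}A$ descends along $(V_i)$ for every $E_n^\theta$-algebra $A$.
\end{lem}

\begin{proof}
Colimits of presheaves are computed objectwise, so it suffices to treat $\Emb^\theta(U,-)$, where $U$ is a union of $k$ discs. Evaluation at the centers maps $\Emb^\theta(U,V)$ to the ordered configuration space $\Conf_k(V)$. An embedding of $U$ is determined up to contractible choice by the centers and the derivatives there, so the homotopy pullback of this map to $\Conf_k(V_S)$ is $\Emb^\theta(U,V_S)$. Colimits of spaces are stable under pullback, so it suffices to treat $\Conf_k$.

By hypothesis the sets $\Conf_k(V_i)$ form an open cover of $\Conf_k(V)$, and their finite intersections are the $\Conf_k(V_S)$. A paracompact space is the homotopy colimit of the finite intersections of any open cover \cite[Proposition 4.1]{Seg68}.
\end{proof}

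\textbf{Construction.} Let $W$ be a compact manifold obtained from a manifold $W'$ by attaching finitely many disjoint handles $D^q\times D^{n-q}$, with $q\geq1$. Suppose that an open set $V\subset M$ is identified with the interior of $W$. The interiors of the handles form an open subset $\RR^q\times C$ of $V$, where $C$ is a finite disjoint union of copies of $\RR^{n-q}$. For compact $L\subset\RR^q$, the set $L\times C$ is closed in $V$. Put
\[
x_i=(3i,0,\dots,0)\in\RR^q,\qquad Z_i=\{x_i\}\times C,\qquad V_i=V\setminus Z_i.
\]
Thus $Z_i$ consists of one cocore of each handle, and the $Z_i$ are pairwise disjoint. We call $(V_i)$ the \emph{cut cover} of $V$.

\begin{lem}\label{lem-sections}
If the fibers of $E$ are $(n-1)$-connected, then $\Gamma_c$ descends along the cut cover.
\end{lem}

\begin{proof}
By \eqref{eq-union}, we must show that for $k\geq0$ every map of pairs
\[
g:(D^k,\partial D^k)\to\Big(\Gamma_c(V),\ \bigcup_i\Gamma_c(V_i)\Big)
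\]
is homotopic, through maps of pairs, to a map into the union. By simplicial approximation we may assume that $g$ is simplicial for some triangulation of $D^k$. Then $g$ is a section of $E$ over $D^k\times V$ that vanishes outside $D^k\times K$, for some compact $K\subset V$. For each of the finitely many simplices $\sigma$ of $\partial D^k$, choose an index $i(\sigma)$ such that $g|_\sigma$ lies in $\Gamma_c(V_{i(\sigma)})$. Choose an index $j$ different from all the $i(\sigma)$.

Let $L\subset L'$ be the closed balls of radii $1$ and $2$ about $x_j$. The set $K\cap(L'\times C)$ is compact. Hence it lies in $L'\times\operatorname{int}C_0$, where $C_0\subset C$ consists of one closed $(n-q)$-disc in each component. The pair $D^k\times L\times(C_0,\partial C_0)$ is homotopy equivalent to $(C_0,\partial C_0)$, and the fibers of $E$ have trivial $\pi_{n-q}$. So over $D^k\times L\times C_0$ the section $g$ is homotopic to $0$, relative to $D^k\times L\times\partial C_0$. Since $E$ is a fibration, this homotopy extends to a homotopy of $g$ over $D^k\times V$ that is stationary outside $D^k\times L'\times C_0$.

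The compact set $L'\times C_0$ misses $Z_i$ for all $i\neq j$, so each $g|_\sigma$ stays in $\Gamma_c(V_{i(\sigma)})$ throughout the homotopy. The final section vanishes over the neighborhood $L\times C$ of $Z_j$, so it lies in $\Gamma_c(V_j)$.
\end{proof}

\begin{thm}[Non-abelian Poincar\'e duality]\label{thm-NAPD}
If the fibers of $X\to B$ are $(n-1)$-connected, then $s:\int_M\Omega^nX\to\Gamma_c(M;X)$ is an equivalence.
\end{thm}

\begin{proof}
Call an open set $V\subset M$ \emph{good} if $s$ is an equivalence for $V$. If both functors descend along $(V_i)$ and every $V_S$ is good, then $V$ is good.

Every compact manifold with boundary has a handle decomposition, and the handles can be attached in order of index, with those of equal index disjoint \cite[Sections 2--4]{Miln}. We show by induction on $q$ that $V$ is good if it is diffeomorphic to the interior of a compact manifold $W$ with handles of index at most $q$. If $q=0$, then $V$ is an object of $\Disk_n^\theta$, and so it is good.

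For $q\geq1$, let $W'$ be the union of the handles of index less than $q$, and take the cut cover of $V$. A finite subset of $V$ misses one of the infinitely many disjoint sets $Z_i$. So both functors descend, by Lemmas \ref{lem-discs} and \ref{lem-sections}. The manifold $V_S$ is diffeomorphic to the interior of the manifold obtained from $W$ by making $|S|$ holes in the factor $D^q$ of each $q$-handle. A $q$-disc with $|S|$ holes is a collar of its outer boundary with $|S|-1$ handles of index $q-1$ attached. Taking the product with $D^{n-q}$, we see that $V_S$ is the interior of $W'$ with finitely many handles of index $q-1$ attached. Hence each $V_S$ is good, and so is $V$.

Finally, write $M$ as an increasing union of interiors $V_i$ of compact submanifolds. Each $V_S=V_{\min S}$ is good. Both functors descend along $(V_i)$, by Lemma \ref{lem-discs} and \eqref{eq-union}, since each compact set lies in some $V_i$. Hence $M$ is good.
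\end{proof}

\section{Factorization homology of Thom spectra}

We now prove the main theorem. Factorization homology of an algebra in $\Mod_R$ is formed in $\Mod_R$; for ordinary Thom spectra, this is the category of spectra.

\begin{thm}\label{thm-main}
Let $f:A\to P$ be a map of $E_n^\theta$-algebras in spaces, and let $M$ be a $\theta$-framed $n$-manifold.
\begin{enumerate}
\item[(a)] $\Th(f)$ is an $E_n^\theta$-algebra, and $\int_M\Th(f)\simeq\Th(\int_Mf)$, naturally in $M$ and $f$.
\item[(b)] If $A=\Omega^nX$, where $X\to B$ has $(n-1)$-connected fibers, then $\int_M\Th(f)$ is the Thom spectrum of the map $(\int_Mf)\circ s^{-1}$ on the section space $\Gamma_c(M;X)$.
\item[(c)] Suppose that $M$ is framed, that $i:M\times\RR^{N-n}\hookrightarrow\RR^N$ is a framed embedding, and that $A$ and $P$ are grouplike. Then $\int_M\Th(f)$ is the Thom spectrum of
\[
\phi(f):\Map_c(M,B^nA)\xrightarrow{B^nf}\Map_c(M,B^nP)\simeq\Map_c(M\times\RR^{N-n},B^NP)\xrightarrow{i_*}\Map_c(\RR^N,B^NP)\simeq P.
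\]
\end{enumerate}
\end{thm}

\begin{proof}
The map $f$ is the same thing as a symmetric monoidal functor
\[
\bar A:\Disk_n^\theta\to\cS_{/P},\qquad U\mapsto\big(\mu f:A(U)\to P\big).
\]
By Lemma \ref{lem-thom}, the composite $\Th\circ\bar A$ is symmetric monoidal. This is the algebra structure on $\Th(f)$. By the same lemma,
\[
\int_M\Th(f)=\colim_{U\to M}\Th\big(\bar A(U)\big)\simeq\Th\Big(\colim_{U\to M}\bar A(U)\Big).
\]
Colimits in $\cS_{/P}$ are computed in $\cS$, so the last colimit is $\int_Mf:\int_MA\to P$. This proves (a), and (b) follows from Theorem \ref{thm-NAPD}.

For (c), apply (b) with $X=B^nA$. It remains to show that $\phi(f)\circ s\simeq\int_Mf$. Put $d=N-n$. By the definition of $B^NP$, there is an equivalence of symmetric monoidal functors
\begin{equation}\label{eq-deloop}
P^{\pi_0U'}\simeq\Map_c(U',B^NP),\qquad U'\in\Disk_N^{fr}.
\end{equation}
Restricting to $U'=U\times\RR^d$ exhibits $\Omega^dB^NP$ as an $n$-fold delooping of $P$. This is the identification $B^nP\simeq\Omega^dB^NP$ used in the definition of $\phi(f)$.

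For an object $e:U\to M$ of $(\Disk_n^{fr})_{/M}$, consider the diagram
\[
\xymatrix{
A(U)\ar[r]^-{f}\ar[d]_{e_*} & P^{\pi_0U}\ar[r]^-{\mu}\ar[d]^{(e\times\mathrm{id})_*} & P\ar[d]^{\wr}\\
\Map_c(M,B^nA)\ar[r]^-{B^nf} & \Map_c(M\times\RR^d,B^NP)\ar[r]^-{i_*} & \Map_c(\RR^N,B^NP).
}
\]
The middle vertical map uses \eqref{eq-deloop} for $U\times\RR^d$. The left square commutes because extension by zero commutes with maps of the target. The right square is \eqref{eq-deloop} evaluated on the morphism
\[
i\circ(e\times\mathrm{id}):U\times\RR^d\to\RR^N
\]
of $\Disk_N^{fr}$, whose effect on components is $\pi_0U\to*$. This morphism depends functorially on $e$, as an object of $(\Disk_N^{fr})_{/\RR^N}$. So the whole diagram is a diagram of functors of $e$. On taking colimits, the left side becomes $s$ and the top row becomes $\int_Mf$, while the bottom row is $\phi(f)$.
\end{proof}

\begin{rem}
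Taking $P=BGL_1(R)$ gives Theorem 4.2 of \cite{Kla}, and taking $P=BO$ gives Theorem 3.4. The latter writes $\int_Mf$ in the bar construction model of the colimit. Its three arrows apply $f$ to the labels, forget the embeddings, and multiply the labels, which is our $\mu f$. Maps to $\Omega^nB^{n+1}O$ need no separate treatment here, because that algebra is equivalent to $BO$. On one-point compactifications, $i_*$ is precomposition with the Pontryagin--Thom collapse $S^N\to\Sigma^{N-n}M^+$.
\end{rem}

\section{Hochschild cohomology of Thom spectra}

The main theorem is now proved. We close by deducing the induction formula behind Theorem 5.7 of \cite{Kla}. The strategy is Klang's, but no explicit models for the actions are needed.

Let $P$ be grouplike, let $X$ be pointed and $(n-1)$-connected, and let $f:X\to B^nP$ be a pointed map. Put $T=\Th(\Omega^nf)$ and $R[\Omega X]=R\wedge\Omega X_+$. Radial stacking makes $S^{n-1}\times\RR$ an algebra in $\Mfld_n^{fr}$, with left module $\RR^n$. Factorization homology is symmetric monoidal \cite[Section 3]{AF}, so $U(T)=\int_{S^{n-1}\times\RR}T$ is an $R$-algebra with left module $T$. One defines $THC_{E_n}(T)=\Rhom_{U(T)}(T,T)$.

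\begin{thm}\label{thm-thc}
There is a map of $R$-algebras $\mathbf c:R[\Omega X]\to U(T)$ such that $T\simeq U(T)\wedge_{R[\Omega X]}R$ as left $U(T)$-modules. Consequently
\[
THC_{E_n}(T)\simeq\Rhom_{R[\Omega X]}(R,T),
\]
and $Q\wedge_{U(T)}T\simeq Q\wedge_{R[\Omega X]}R$ for every right $U(T)$-module $Q$.
\end{thm}

\begin{proof}
The equivalences in Theorem \ref{thm-main} are the canonical maps out of a symmetric monoidal left Kan extension, so they respect algebras and modules. Thus $(U(T),T)$ is obtained by applying $\Th$ to a map of monoid--module pairs $(G,F)\to(P,P)$, where
\[
G=\Map_c(S^{n-1}\times\RR,X),\qquad F=\Map_c(\RR^n,X).
\]
The space $Y=\Map(S^{n-1},X)$ is connected, and $G=\Omega Y$. In polar coordinates, $F$ is the homotopy fiber of the inclusion $X\to Y$ of the constant maps, with $G$ acting by concatenation.

A grouplike monoid $G$ with a module $F$ is the same thing as a map $F_{hG}\to BG$ with pointed connected target. The pairs $(\Omega X,*)$, $(G,F)$ and $(P,P)$ correspond to the three columns of
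\[
\xymatrix{
X\ar@{=}[r]\ar@{=}[d] & X\ar[r]\ar[d] & {*}\ar[d]\\
X\ar[r] & Y\ar[r] & BP.
}
\]
The outer rectangle factors through the column $*\to*$, and the basepoint of $F$ maps to the unit of $P$. So $(\Omega X,*)\to(P,P)$ is the trivial map of pairs. Applying $\Th$ gives a map of pairs $(R[\Omega X],R)\to(U(T),T)$, whose first component we call $\mathbf c$.

By Lemma \ref{lem-thom}, the induced map $U(T)\wedge_{R[\Omega X]}R\to T$ is obtained by applying $\Th$ to $G_{h\Omega X}\to F$. This is an equivalence, since both sides are the fiber of $X\to Y$. The two consequences follow by change of rings.
\end{proof}

\begin{rem}
Taking $Q=T$, with the right $U(T)$-module structure used to define $THH^{E_n}(T)$, gives $THH^{E_n}(T)\simeq T\wedge_{R[\Omega X]}R$. Here $\Omega X$ acts through $\mathbf c$ and that right module structure. We do not claim that this action is the inverse of the left action in the formula for $THC_{E_n}$.
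\end{rem}

\end{document}
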